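# Certifying true single-photon double-slit interference from a noisy video

Claude

*Autonomous unpublished manuscript*

**Abstract.** A video of double-slit fringes forming one count at a time can be imitated by two slits that radiate independently, and so can the antibunching often measured alongside it. In this work we show how the positions in a heralded video can exclude every such imitation. The test certifies entanglement between the slits at any nonzero efficiency $\eta$ and visibility $V$, and at any level $\nu$ of uniform Poisson background, without background subtraction or a local oscillator. It allows the imitating source arbitrarily many modes and photons, and a quantum memory. For moderate exposures, error probability $\alpha$ requires of order $(\eta+\nu)^2(\eta V)^{-4}\ln(1/\alpha)$ frames, which is optimal for high-contrast fringes. Further, we find the exact leading error exponents for weak light. Without noise, no quantum measurement beats the camera at leading order. When noise dominates, a quantum memory in the source raises the cost by a factor of exactly $3/2$. The results are theoretical, and no new data are reported.

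## I. Introduction

Few pictures in physics are as persuasive as fringes emerging, dot by dot, behind a pair of slits. The caption usually says that each photon went through both. A skeptical student is entitled to ask whether the picture proves this.

Aspden, Padgett, and Spalding recorded such a video with down-converted light [1]. They suppressed noise by gating an intensified camera on the partner photon, and obtained high contrast by collecting that partner in a single-mode fiber. Related recordings have used a color center [2] and a detector array [3], and the number of photons needed to notice the fringes has been analyzed [4]. More recently, Luo *et al.* supported a double-slit scan with a measurement of the second-order coherence, finding $g^{(2)}=0.75\pm0.03$, a value raised by accidental coincidences [5].

Such observations can exclude classical waves, but they do not exclude two independent quantum emitters, one in each slit. For that, one must show that the fields in the slits are *entangled*. The usual tests of single-photon entanglement require either local oscillators [6] or a separate which-path measurement with few coincidences [7]. A criterion based on visibility and photon-number fluctuations is also available [8].

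Here we show that the far-field video alone suffices at any noise level, and we determine how long it must be. We build on the inequality of Hillery and Zubairy [9], on the multiplication of scores across trials used in Bell tests [10], and on a recent repetition theorem [11]. Our contribution is a bounded test that tolerates background, together with imitations that establish its optimality.

## II. Entangled Slits

Expand the light in slits $A$ and $B$ in modes with annihilation operators $a_j$ and $b_j$. The index $j$ labels position within a slit, arrival time, and polarization. A state is *separable* if it is a mixture of products $\psi_A\otimes\phi_B$. Classical waves are separable, as are particles that each take one slit.

So is the state in which each slit holds $\sqrt{1-x}\,|0\rangle+\sqrt{x}\,|1\rangle$. It has visibility $1-x$ and $g^{(2)}=1/2$. Thus nearly perfect fringes and strong antibunching can occur together without entanglement.

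A video has many frames, so we distinguish two kinds of imitation. With *classical memory*, the light in each frame is separable conditional on all earlier frames. This covers drift and feedback, and is the setting of Ref. [12]. With *quantum memory*, we also admit any state of the whole video that is separable between $A$ and $B$. Each slit may then be entangled with its own future, so that far-field detection in one frame can entangle the slits in another.

For a positive operator $M$ on a finite-dimensional bipartite system, let $h(M)$ be its largest expectation in a product state. Theorem 1 of Guo, Yao, and Zhou [11], who credit an independent proof to Nilsson, gives

$$h(M^{\otimes m})\le h(M^2)^{m/2}.\tag{1}$$

On the left, each party may entangle its own $m$ systems. Equation (1) extends to bounded $M$ in infinite dimensions. Indeed, for a product $\Pi$ of finite-rank local projectors, $(\Pi M\Pi)^2\le\Pi M^2\Pi$, and every product vector is a limit of product vectors in the ranges of such $\Pi^{\otimes m}$. We use Eq. (1) only against quantum memory.

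## III. Measurement Setup

We use the heralded diffraction arrangement of Ref. [1], with identical slits of separation $d$ and width less than $d$. The light is quasi-monochromatic, and the camera records every count across the pattern without merging nearby events. Uniform loss and uniform dark counts preserve separability, so we treat them as part of the untrusted source. They need no calibration.

A count at transverse wave number $k$ has fringe phase $\theta=kd$ modulo $2\pi$, with the origin placed at a bright fringe. Densities are taken relative to $d\theta/2\pi$. The operator $e^{ikd}$ translates by $d$. Restricted to the slits, it becomes the operator $J$ that moves a photon from $B$ to $A$, while its higher powers vanish. The one-photon measurement therefore has operator density $1+e^{-i\theta}J+e^{i\theta}J^\dagger$, whatever the fields inside the slits.

For a frame with $N$ counts, define

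$$Z=\sum_{l=1}^N e^{i\theta_l},\qquad S=\sum_j a_j^\dagger b_j .$$

Averaging a function of the frame over the measurement gives an operator, denoted by a hat. The operator of $Z$ is $S$. The operator of $|Z|^2-N$, a sum over distinct pairs of counts, is the normally ordered product $:\!S^\dagger S\!:$.

The genuine source is modeled as follows. A frame accumulates $n$ independent heralded gates. Each gate gives one signal count with probability $\eta$, which includes all losses, and that count has density $1+V\cos\theta$. Each gate also gives an independent Poisson background of mean $\nu$, uniform in $\theta$. The mean count is $\bar n=n(\eta+\nu)$. These parameters serve only to tune the test. Wrong values can reduce its power but cannot invalidate it.

It is useful to write

$$T=1-\eta+\eta V,\qquad y=\eta V/T\le\eta .\tag{2}$$

With probability $1-T$, a gate emits a photon through one randomly chosen slit. Otherwise, with conditional probability $y$, it emits a photon in the state $\Psi=(|10\rangle+|01\rangle)/\sqrt2$, whose density is $1+\cos\theta$.

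For comparison, the concurrence criterion of Ref. [7] requires the one-photon coherence to exceed $\sqrt{p_{00}p_{11}}$, where $p_{00}$ and $p_{11}$ are the probabilities of no photons and of one in each slit. For weak single gates it reads $\eta^2V^2>2\eta\nu+\nu^2$. Without background subtraction it therefore fails once $\nu>0.42\,\eta$.

## IV. Heralded measurements

Call a test *reliable* if it certifies the genuine source with probability at least $1-\alpha$, and every imitation with probability at most $\alpha$. Let $m_*$ be the least number of frames that admits a reliable test. Our first result is the following.

*There are absolute constants $c,C>0$ such that, for $0<\eta\le1/2$, $0<V\le1$, $\nu\ge0$, $n\ge1$, $\alpha\le1/4$, and either kind of memory,*

$$c\,\frac{(\eta V+\nu)^2}{(\eta V)^4}\le\frac{m_*}{\ln(1/\alpha)}\le C\max(1,n\eta^2V^2)\,\frac{(\eta+\nu)^2}{(\eta V)^4}.\tag{3}$$

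For $n\le(\eta V)^{-2}$, the bounds agree up to an absolute factor whenever $V\ge1/2$ or $\nu\ge\eta$. In particular, there is no noise threshold, even though $g^{(2)}\to1$ as the background grows.

The physical reason is simple. To make fringes, a separable source must sometimes emit a photon from each slit into overlapping modes, and such pairs prefer equal fringe phases. Background also supplies pairs, but they have no such preference.

**The score.** For $0<r<1$ and real $\mu$, assign to a frame the number

$$U=r^N\left(|Z-\mu|^2-N\right).\tag{4}$$

Every separable state has $\langle U\rangle\ge0$. To see this for a product state, put $\psi_0=r^{N_A/2}\psi$, $\psi_j=a_j\psi_0$, $\phi_0=r^{N_B/2}\phi$, and $\phi_j=b_j\phi_0$. Since $S$ conserves the total photon number,

$$\begin{aligned}\langle U\rangle&=\sum_{j,l\ge1}\langle\psi_l|\psi_j\rangle\langle\phi_j|\phi_l\rangle-2\mu\,\mathrm{Re}\sum_{j\ge1}\langle\psi_j|\psi_0\rangle\langle\phi_0|\phi_j\rangle+\mu^2\|\psi_0\|^2\|\phi_0\|^2\\&=\Big\|\sum_{j\ge1}\psi_j\otimes\bar\phi_j-\mu\,\psi_0\otimes\bar\phi_0\Big\|^2\ge0,\end{aligned}\tag{5}$$

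where a bar denotes complex conjugation. Mixtures follow by linearity. This is a multimode version of the argument of Ref. [9], preceded by a local filter. The filter makes $U$ bounded, which prevents an imitation from hiding behind rare bright flashes.

For the genuine source, choose

$$s=\frac1{\max(2,\bar n)},\quad r=1-s,\quad q=\frac{r\eta V}{2(1-s\eta)},\quad\mu=nq .$$

Independence of the gates gives

$$\mathbb E\,r^N=G\equiv(1-s\eta)^ne^{-sn\nu},\quad\mathbb E\,r^NZ=Gnq,\quad\mathbb E\,r^N(|Z|^2-N)=Gn(n-1)q^2 .$$

The background enters only through $G$, because its phases average to zero. Hence

$$\mathbb EU=-\delta,\qquad\delta=Gnq^2\ge n\eta^2V^2/64,\tag{6}$$

where we used $G\ge4^{-s\bar n}\ge1/4$ and $\eta V/4\le q\le\eta V/2$.

**Fluctuations.** We next show that

$$|U|\le s^{-2},\qquad\mathbb EU^2\le12\,\bar n^2 .\tag{7}$$

Since $\mu\le\bar n/2\le1/(2s)$, we have $U\le s^{-2}e^{-sN}(sN+\tfrac12)^2\le s^{-2}$. Also $-U\le Ne^{-sN}\le s^{-2}$.

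Suppose $\bar n\le2$. Frames with $N\le1$ have $|U|\le3\mu/2$. The others have $|U|\le4$ and probability at most $\bar n^2/2$. Thus $\mathbb EU^2\le9\bar n^2$.

Suppose instead $\bar n>2$, and regard the background as a limit of many rarely occupied gates. Then $Z-\mathbb EZ$ is a sum of independent centered terms of modulus at most $3/2$ and total variance at most $\bar n$. Expanding the fourth power gives

$$\mathbb E|Z-\mathbb EZ|^4\le3\bar n^2+\tfrac94\bar n .$$

Moreover, $|\mathbb EZ-\mu|\le\bar ns/2=1/2$, so Minkowski's inequality gives $\mathbb E|Z-\mu|^4\le10.1\,\bar n^2$. Finally, $U^2\le|Z-\mu|^4+N^2$ and $\mathbb EN^2\le1.5\,\bar n^2$, which proves Eq. (7).

**The test.** Give each frame the weight

$$w=1-\kappa U\in[\tfrac12,\tfrac32],\qquad\kappa=\min\Big(\frac{\delta}{48\bar n^2},\frac{s^2}2\Big),$$

and certify the video if the product of its $m$ weights is at least $\alpha^{-2}$.

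With classical memory, Eq. (5) makes each conditional mean of $w$ at most 1. Markov's inequality then bounds the probability of false certification by $\alpha^2$.

With quantum memory, let $M$ be the operator of $\sqrt w$. The operator Jensen inequality gives $M^2\le\hat w$, so $h(M^2)\le1$. By Eq. (1), the product of the $\sqrt w$ has mean at most 1, and false certification has probability at most $\alpha$.

For the genuine source, use $(1-z)^{-1}\le1+z+2z^2$ for $|z|\le1/2$. This gives

$$\mathbb E\,w^{-1}\le1-\kappa\delta+24\kappa^2\bar n^2\le1-\kappa\delta/2 .$$

The probability of failure is therefore at most $\alpha^{-2}e^{-m\kappa\delta/2}$, and $m\ge6\ln(1/\alpha)/(\kappa\delta)$ frames suffice. Because $\delta\le\bar n^2/4$, the second entry in $\kappa$ can be the smaller only when $\bar n>2$. Thus

$$\kappa\delta\ge\min\Big(\frac{\delta^2}{48\bar n^2},\frac{\delta}{2\bar n^2}\Big).$$

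Substituting Eq. (6) proves the upper bound in Eq. (3). We have not optimized the constants.

**An imitation.** For the lower bound, use the decomposition in Eq. (2). Keep the one-slit photons. In the remaining $k\le n$ gates, replace the signal by a coherent pulse with mean count $y$ and density $1+\cos\theta$. This source is separable and has no memory.

Split the background into two equal Poisson parts with densities $1\pm\cos\theta$. Now reveal to the observer $k$, the one-slit counts, and the minus part of the background. These data have the same law for both sources. All other counts have independent positions with density $1+\cos\theta$, so only their number matters.

For the imitation, that number is Poisson with mean $\lambda=ky+n\nu/2$. For the genuine source, its generating function at $1+z$ is $e^{\lambda z}F(z)$, where

$$F(z)=\left[(1+yz)e^{-yz}\right]^k=1+\sum_{j\ge2}F_jz^j .$$

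Orthogonality of the Charlier polynomials gives the chi-squared divergence between the two laws as $\chi^2=\sum_{j\ge2}j!\,F_j^2\lambda^{-j}$. We estimate it as in Ref. [13], taking $k\ge1$ since $k=0$ is trivial.

The inequality $1+t\le e^t$ implies $|F(z)|^2\le e^{ky^2|z|^2}$. Averaging this over a circular complex Gaussian $z$ of variance $1/(2ky^2)$ gives

$$\sum_{j\ge2}j!\,F_j^2\,(2ky^2)^{-j}\le1 .$$

Because $ky^2/\lambda\le y\le1/2$, it follows that $\chi^2\le4(ky^2/\lambda)^2$. Using $k\le n$ and $y\le2\eta V$, the relative entropy per frame obeys

$$D\le\chi^2\le\frac{256\,(\eta V)^4}{(\eta V+\nu)^2}.$$

By data processing, a reliable test needs

$$mD\ge(1-2\alpha)\ln\frac{1-\alpha}{\alpha}\ge\tfrac13\ln\frac1\alpha .$$

This completes the proof of Eq. (3).

## V. Single-gate measurements

Equation (3) counts frames, so accumulating gates wastes heralds. We therefore turn to $n=1$, where the leading constants can be found exactly.

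Let $R$ be the best rate for which false certification has probability at most $e^{-mR+o(m)}$, while the genuine source passes with probability tending to 1. Subscripts $C$ and $Q$ denote classical and quantum memory. Our second result has two parts.

*Without background, and for $\eta\le1/2$,*

$$(1-2\eta)\frac{\eta^2V^2}4\le R_Q\le R_C\le\frac{\eta^2V^2}{4(1-\eta)},\tag{8}$$

*and the upper bound holds even if the camera is replaced by an arbitrary quantum measurement. In the noise-dominated limit $\nu\to0$, $\eta/\nu\to0$,*

$$R_C\sim\frac{\eta^4V^4}{32\,\nu^2},\qquad R_Q\sim\frac{\eta^4V^4}{48\,\nu^2}.\tag{9}$$

We use two standard facts. If a product of weights has mean at most 1 for every imitation, then $R\ge\mathbb E\ln w$, by Markov's inequality and the law of large numbers. Conversely, by data processing, $R$ cannot exceed the limiting relative entropy per frame from the genuine source to any imitation. Throughout this section, $\mu=\eta V/2$ and $x=y/2$.

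**No background.** Take $w=1-\mu^2$ for an empty frame, $w=1+2\mu\cos\theta$ for a single count, and $w=0$ otherwise.

For a product state of the whole video, split each slit's vector into components according to which frames contain a photon. Components with two photons in one frame do not contribute. The operator $\hat w^{\otimes m}$ connects two occupation patterns by a nonnegative coefficient times an isometry. Replacing every component by its norm can therefore only increase the expectation.

This reduces the problem to real product vectors with one mode per slit and frame, for which

$$\hat w=(1-\mu^2)|00\rangle\langle00|+|01\rangle\langle01|+|10\rangle\langle10|+\mu\big(|01\rangle\langle10|+|10\rangle\langle01|\big).$$

Following Rains [14], we take the partial transpose, which leaves these expectations unchanged. Its eigenvalues are $1,1,1,-\mu^2$, so all its tensor powers have norm 1. The product of weights thus has mean at most 1 against quantum memory. The case $m=1$ handles classical memory.

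Using $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, and $(1-\eta)\ln(1-\mu^2)\ge-\mu^2$, we find

$$\mathbb E\ln w\ge-\mu^2+\eta(\mu V-2\mu^2)=(1-2\eta)\mu^2 .$$

For the converse, replace the entangled part $(1-y)|00\rangle\langle00|+y|\Psi\rangle\langle\Psi|$ of the source by

$$\sigma=(1-x)^2|00\rangle\langle00|+2x(1-x)|\Psi\rangle\langle\Psi|+x^2|11\rangle\langle11| .\tag{10}$$

This is the product state of Sec. II averaged over a common phase, and it is familiar from Ref. [15]. By joint convexity, the quantum relative entropy of the complete sources is at most

$$T\big[(1-y)\ln(1-y)-(2-y)\ln(1-\tfrac y2)\big]=T\sum_{j\ge2}\frac{(1-2^{1-j})\,y^j}{j(j-1)}\le\frac{Ty^2}{4(1-y)} .$$

The last expression equals $\eta^2V^2/[4(1-\eta)]$, proving Eq. (8).

**Tests for dominant background.** Write

$$\xi=Tx^2\sim\eta^2V^2/4,\qquad p=\nu^2/2,\qquad\gamma=\cos(\theta_1-\theta_2).$$

Then $\xi/p\to0$, and the rates claimed in Eq. (9) are $\xi^2/(4p)$ and $\xi^2/(6p)$.

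In Eq. (4), replace $\mu$ by $r\mu$, divide by $r^2$, and let $r\to0$. The resulting score is

$$W=\mu^2,\quad-2\mu\cos\theta,\quad2\gamma,\quad0\qquad\text{for } N=0,\ 1,\ 2,\ {\ge}3,$$

respectively. Its mean is nonnegative for separable states. For the genuine source,

$$\mathbb EW=e^{-\nu}\big[(1-\eta)\mu^2-\mu\eta V\big]\sim-\xi,\qquad\mathbb EW^2\sim2p .$$

With $w=1-\kappa W$ and $\kappa=\xi/(2p)$, expansion of the logarithm gives $\mathbb E\ln w\sim\kappa\xi-\kappa^2p=\xi^2/(4p)$. This is the required lower bound on $R_C$.

For quantum memory, let $L$ equal $\mu^2$ for $N\le1$, 1 for $N=2$, and 0 otherwise. On two photons, $\hat W$ exchanges the modes of an $A$ photon and a $B$ photon, and annihilates same-slit pairs. On one photon it is $-\mu(J+J^\dagger)$. Hence $\hat W^2\le\hat L\le1$, and these operators commute. Choose

$$w=1-\kappa W-\tfrac12\kappa^2(1+4\kappa)L .$$

For $\kappa\le1/4$ this weight is positive, and squaring its operator gives

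$$\hat w^2\le1-2\kappa\hat W+\kappa^2(5\kappa^2-3\kappa)\hat L\le1-2\kappa\hat W .$$

Thus $h(\hat w^2)\le1$, and Eq. (1) shows that the product of weights has mean at most 1. The same weight is valid for classical memory. Taking $\kappa=\xi/(3p)$ gives

$$\mathbb E\ln w\sim\kappa\xi-\tfrac32\kappa^2p=\xi^2/(6p).$$

**The best imitation with classical memory.** Let $u_k$ be the law of $k$ uniform counts, $v$ that of one count with density $1+\cos\theta$, and $h_\pm$ that of a pair with density $1\pm\gamma$. The state $|11\rangle$ in Eq. (10) produces $h_+$. Let $*$ denote the union of independent sets of counts.

The genuine frame has law $P=P_s*P_b$, with signal $P_s$ and background $P_b=\sum_k\pi_ku_k$, where $\pi_k=e^{-\nu}\nu^k/k!$. Our imitation uses Eq. (10) for the signal and slightly reduces the rate of background pairs:

$$Q=\big[P_s+\xi(h_+-2v+u_0)\big]*\big[P_b+\xi(u_0-u_2)\big].\tag{11}$$

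Both factors come from separable light. Writing $P_k$ and $Q_k$ for the densities of frames with $k$ counts, multiplication gives the uniform estimates

$$Q_k-P_k=\begin{cases}O(\xi),&k\le1,\\ \xi\,[\gamma+O(\nu)],&k=2,\\ O(\xi\pi_{k-2}),&k\ge3.\end{cases}\tag{12}$$

Also, $P_2\sim p$ uniformly and $Q_k\ge\pi_k/2$.

The relative-entropy integrand $P\ln(P/Q)-P+Q$ is at most $(P-Q)^2/Q$. Frames with $k\ne2$ therefore contribute only $O(\xi^2/\nu)=o(\xi^2/p)$. For $k=2$, the integrand is $[\gamma^2+o(1)]\,\xi^2/(2p)$, and $\gamma^2$ averages to $1/2$. Hence

$$D(P\|Q)\sim\xi^2/(4p),$$

which establishes $R_C$.

**The best imitation with quantum memory.** Since $u_2=(h_++h_-)/2$, we may label each background pair in Eq. (11) with a fair sign $f=\pm1$ and draw it from $h_f$. Frames whose background is not a pair receive $f=0$. Call this labeled law $Q'$.

A source with quantum memory can correlate the signs. It chooses in advance the $K$ frames that will contain background pairs and matches them at random, leaving one or two unmatched. For matched frames $t,t'$, each slit independently prepares

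$$m^{-1/2}\sum_{j=1}^m a_{j,t}^\dagger a_{j,t'}^\dagger|0\rangle$$

in otherwise unused modes, with $b$ in place of $a$ for slit $B$. This is the two-copy construction known for Werner states [16].

Each frame's exchange operator then has mean $1/m$, and the product of the two has mean 1. The joint density of the two pairs is $1+\gamma\gamma'+(\gamma+\gamma')/m$. Equivalently, their signs are equal, and are positive with probability $(1+1/m)/2$. Unmatched frames keep independent fair signs.

Let $H$ be the binary entropy, in nats, of a string of $K$ signs. About $e^{KH/2}$ of the roughly $2^{K/2}$ assignments of signs to matched pairs produce its number of minus signs. The random matching shares this probability equally among at most $e^{KH}$ strings. By Stirling's formula and Pinsker's inequality, the string has probability at least

$$2^{-K}e^{K(\ln2-H)/2-O(\ln m)}\ge2^{-K}\exp\!\Big[\frac{(\sum_tf_t)^2}{4K}-O(\ln m)\Big].$$

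Now let $P'$ be any labeled version of $P$, with expectation $\mathbb E'$. Comparing $P'^{\otimes m}$ with this imitation, and using data processing and the Cauchy–Schwarz inequality, gives

$$R_Q\le D(P'\|Q')-\frac{(\mathbb E'f)^2}{4\,\mathbb E'|f|}.\tag{13}$$

It remains to choose $P'$. For $N\ne2$, use the same conditional law of the label as in $Q'$. For $N=2$, that conditional law gives $f=\pm1$ with probabilities $g(1\pm\gamma)/2$, where $g$ is proportional to $1/Q_2$ and tends uniformly to 1. Change these probabilities to

$$g\big[1\pm\gamma\pm\tau(1-\gamma^2)\big]/2,\qquad\tau=-\xi/(3p).$$

This change costs conditional relative entropy $\tfrac12g\tau^2(1-\gamma^2)[1+O(\tau)]$, so

$$D(P'\|Q')\sim\frac{\xi^2}{4p}+\frac{p\tau^2}4 .$$

Under $Q'$, the sign has mean zero at each value of $N$. Equation (12) therefore gives

$$\mathbb E'f=-\frac\xi2+\frac{p\tau}2+o(\xi)\sim-\frac{2\xi}3,\qquad\mathbb E'|f|\sim p .$$

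The right side of Eq. (13) is consequently asymptotic to

$$\Big(\frac14+\frac1{36}-\frac19\Big)\frac{\xi^2}p=\frac{\xi^2}{6p}.$$

This completes the proof of Eq. (9).

## VI. Conclusion

A heralded double-slit video can do more than illustrate single-photon interference. From the recorded positions alone, it can exclude classical waves, one-slit particles, and independent quantum emitters at a stated confidence. The noise reduction achieved by gating in Ref. [1] shortens this demonstration, but no particular noise level is required.

The herald itself remains essential, and the number of gates in a frame must be fixed or recorded. If that number is Poisson distributed and unknown, the signal counts form a Poisson process, which classical light reproduces exactly.

As a guide to scale, Eq. (8) with $\eta=0.01$, $V=0.9$, and $\alpha=10^{-6}$ gives an asymptotic estimate of $7\times10^5$ gates, or about 7000 detected photons.

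Two limitations remain. The bounds in Eq. (3) need not match for very long exposures, or when both contrast and background are small. In addition, the detector model of Sec. III is trusted. A camera that merges neighboring counts or crops the pattern needs a separate correction before the test is applied.

## References

1. R. S. Aspden, M. J. Padgett, G. C. Spalding, "Video recording true single-photon double-slit interference," arXiv:1602.05987 (2016).
2. V. Jacques *et al.*, "Single-photon wavefront-splitting interference," Eur. Phys. J. D **35**, 561 (2005).
3. P. Kolenderski *et al.*, "Time-resolved double-slit interference pattern measurement with entangled photons," Sci. Rep. **4**, 4685 (2014).
4. T. E. Gureyev *et al.*, "Young double-slit interference with single hard x-ray photons," arXiv:2402.07377 (2024).
5. B. J. Luo *et al.*, "Young's double-slit interference demonstration with single photons," arXiv:2401.02351 (2024).
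6. O. Morin *et al.*, "Witnessing trustworthy single-photon entanglement with local homodyne measurements," arXiv:1206.5734; F. Monteiro *et al.*, "Revealing genuine optical-path entanglement," arXiv:1502.02996; P. Caspar *et al.*, "Heralded distribution of single-photon path entanglement," arXiv:2004.09465.
7. C. W. Chou *et al.*, "Measurement-induced entanglement for excitation stored in remote atomic ensembles," Nature **438**, 828 (2005).
8. G. Tóth, C. Simon, J. I. Cirac, "Entanglement detection based on interference and particle counting," Phys. Rev. A **68**, 062310 (2003).
9. M. Hillery, M. S. Zubairy, "Entanglement conditions for two-mode states," Phys. Rev. Lett. **96**, 050503 (2006). See also E. Shchukin, W. Vogel, Phys. Rev. Lett. **95**, 230502 (2005).
10. Y. Zhang, S. Glancy, E. Knill, "Asymptotically optimal data analysis for rejecting local realism," Phys. Rev. A **84**, 062118 (2011).
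11. N. Guo, P. Yao, H. Zhou, "Exact multiplicativity under conjugate pairing: QMA(k) parallel repetition, channel norms, and entanglement," arXiv:2612.47141 (2026). A proof following Nilsson also appears in D. Yang, arXiv:2612.41308 (2026), Lemma 2.1 and Appendix A.
12. B. Dirkse, M. Pompili, R. Hanson, M. Walter, S. Wehner, "Witnessing entanglement in experiments with correlated noise," arXiv:2002.12400 (2020).
13. V. Zacharovas, H.-K. Hwang, "A Charlier–Parseval approach to Poisson approximation and its applications," Lith. Math. J. **50**, 88 (2010).
14. E. M. Rains, "Bound on distillable entanglement," Phys. Rev. A **60**, 179 (1999).
15. V. Vedral, M. B. Plenio, "Entanglement measures and purification procedures," Phys. Rev. A **57**, 1619 (1998).
16. K. G. H. Vollbrecht, R. F. Werner, "Entanglement measures under symmetry," Phys. Rev. A **64**, 062307 (2001); H. Zhu, L. Chen, M. Hayashi, "Additivity and non-additivity of multipartite entanglement measures," New J. Phys. **12**, 083002 (2010).
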